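\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\begin{document}

\begin{center}
{\large\bf Linear stability of Barrow agegraphic dark energy on all scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barrow agegraphic dark energy has been judged classically unstable because its adiabatic squared sound speed $v_s^2$ is negative. We perturb the non-local infrared cut-off itself, defining it along the matter worldlines, and analyse the complete linearised Einstein equations. The dark energy pressure then obeys a diffusion equation, so there is no gradient instability for any Barrow exponent $\Delta$, with or without interaction. For the non-interacting models with $0<\Delta<2$ and naturally normalised clocks, we prove that $v_s^2<0$ at all times and that no mode grows faster than the scale factor. With the age as cut-off and $0<\Delta\le2$, the density and metric perturbations stay bounded forever, uniformly in the wavenumber. With the conformal age and $\Delta\ge0$, the same holds apart from a drift proportional to $\ln a$, which we compute.
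\end{abstract}

\section{Introduction}

Holographic dark energy (DE) ties the vacuum energy density to an infrared (IR) length $L$ \cite{CKN,Li}. In the agegraphic models this length is the age $T$ of the universe \cite{Cai} or its conformal age $\eta$ \cite{WeiCai}. The dependence on $L$ is set by the horizon entropy. For a fractal horizon of area $A$, Barrow \cite{Barrow} proposed $S\propto A^{1+\Delta/2}$ with $0\le\Delta\le1$, which leads to \cite{Saridakis}
\begin{equation}\label{rho}
\rho_D=CL^{\Delta-2},\qquad C>0 .
\end{equation}
Sharma, Varshney and Dubey \cite{SVD} took $L=T$ and $L=\eta$, and obtained the Barrow agegraphic (BADE) and new Barrow agegraphic (NBADE) models. The Tsallis agegraphic models \cite{TADE} have the same density with a relabelled exponent. Later work has treated the background phase space \cite{Huang} and modified Friedmann equations \cite{SG}.

These models accelerate, but Ref.~\cite{SVD} found them unstable, except for non-interacting NBADE with $\Delta=0.3$, $0.35$ and $0.4$. The criterion was the sign of $v_s^2=\dot p_D/\dot\rho_D$, as in the earlier studies \cite{Myung,KLM}. An analysis that respects the non-local cut-off was left as an open problem. The sign of $v_s^2$ controls short waves when $\delta p_D=v_s^2\delta\rho_D$, and this need not hold for DE \cite{Hu}. Recent papers on related models still use the test, while noting that it cannot replace a perturbation analysis \cite{Asvar,Tavakoli}.

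The idea of perturbing the cut-off is due to Li, Lin and Wang \cite{LLW}. They treated the future event horizon for spherically symmetric perturbations, neglected the matter perturbation, and found stability by approximate and numerical methods. Their approach was extended to Tsallis holographic DE with matter in Ref.~\cite{AT}. The local Ricci cut-off has also been perturbed, and there real instabilities can occur \cite{Karwan,delCampo}. For agegraphic DE, structure growth has been computed by assigning an effective sound speed $0$ or $1$ by hand \cite{Malekjani}. We know of no earlier treatment in which the agegraphic cut-off fixes the perturbations.

Here we impose Eq.~(\ref{rho}) at every event of the perturbed universe. This closes the linear equations with no free sound speed, and lets us bound their solutions for all wavenumbers at once. In Sec.~2 we derive the equations for both cut-offs and study BADE, first without and then with interaction. Its main results are Eqs.~(\ref{max1}), (\ref{sandwich}), (\ref{pot}) and (\ref{decay}). Sec.~3 does the same for NBADE and leads to Eqs.~(\ref{max2}), (\ref{bound}) and (\ref{limits}). The last section discusses the scope of the results.

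\section{Barrow agegraphic dark energy (BADE) and its perturbations}

We use Einstein's equations with $8\pi G=1$. Matter is pressureless, with four-velocity $u^\mu$ and expansion $\theta=\nabla_\mu u^\mu$. To treat both models together, put $s=0$ for BADE and $s=1$ for NBADE. Away from homogeneity we define the models by three assumptions.

(i) Eq.~(\ref{rho}) holds at every event, and $L$ is the proper or conformal time accumulated along the matter worldline:
\begin{equation}\label{clock}
u^\mu\partial_\mu L=\tilde a^{-s},\qquad u^\mu\partial_\mu\ln\tilde a=\theta/3 .
\end{equation}
Here $\tilde a$ is the local scale factor.

(ii) DE has no anisotropic stress:
\[
T_D^{\mu\nu}=(\rho_D+p_D)u^\mu u^\nu+p_Dg^{\mu\nu}+q^\mu u^\nu+q^\nu u^\mu,\qquad q^\mu u_\mu=0 .
\]
At first order this is a perfect fluid with velocity $q^\mu/(\rho_D+p_D)$ relative to matter. Using $q^\mu$ keeps the equations regular at the phantom divide.

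(iii) The interaction is $\nabla_\mu T_m^{\mu\nu}=Qu^\nu=-\nabla_\mu T_D^{\mu\nu}$, with $Q=b^2\theta\rho$, $\rho=\rho_m+\rho_D$ and $0\le b^2<1$. This is the coupling $3b^2H\rho$ of Ref.~\cite{SVD}, made covariant in the manner of Refs.~\cite{VMM,Gavela}. Matter then follows geodesics.

The background is a flat expanding FRW universe, with $3H^2=\rho$ and $a=1$ today. A prime denotes $d/dN$, where $N=\ln a$. We write $\Omega_i=\rho_i/\rho$ and
\begin{equation}
\beta=1-\frac\Delta2,\qquad \lambda=\frac{L'}{L}=\frac1{a^sHL},\qquad
\epsilon_m=\frac32(\Omega_m-b^2),\qquad \epsilon_D=\beta\lambda\Omega_D .
\end{equation}
The conservation laws give $\rho_m-b^2\rho=2H^2\epsilon_m$ and $\rho_D+p_D+b^2\rho=2H^2\epsilon_D$. Hence
\begin{equation}\label{bg}
\epsilon\equiv-\frac{H'}H=\epsilon_m+\epsilon_D,\qquad
\lambda'=\lambda(\epsilon-s-\lambda),\qquad
\Omega_D'=2\Omega_D(\epsilon-\beta\lambda).
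\end{equation}

Since $L$ is a scalar and there is no anisotropic stress, vector and tensor metric perturbations obey their usual source-free evolution equations and do not grow. For a scalar mode of wavenumber $k$ we use the synchronous gauge comoving with matter. With $J=\nabla_\mu q^\mu$, the Raychaudhuri equation and the conservation laws become
\begin{align*}
&\delta\dot\theta+2H\delta\theta=-\tfrac12(\delta\rho+3\delta p_D),\\
&\delta\dot\rho_m+3H\delta\rho_m+\rho_m\delta\theta=\delta Q,\\
&\delta\dot\rho_D+3H(\delta\rho_D+\delta p_D)+(\rho_D+p_D)\delta\theta+J=-\delta Q,\\
&\dot J+5HJ=k^2\delta p_D/a^2,
\end{align*}
where $\delta Q=b^2(\rho\,\delta\theta+3H\delta\rho)$. We introduce $\kappa=k^2/(3a^2H^2)$ and
\[
\nu=-\frac{3\,\delta\tilde a}{a},\quad y=-\frac{\delta\theta}H,\quad \mu=\frac{\delta\rho_m}{2H^2},\quad
\xi=\frac{\delta\rho_D}{2H^2},\quad P=\frac{3\,\delta p_D}{2H^2},\quad j=\frac{J}{2H^3}.
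\]
The density contrasts are $\delta_m=\delta\rho_m/\rho_m$ and $\delta_D=\delta\rho_D/\rho_D$. Assumption (i) gives $\xi=-3\beta\Omega_D\,\delta L/L$ and $(\delta L/L)'=\lambda(s\nu/3-\delta L/L)$. We therefore obtain
\begin{align}
\nu'&=y,\qquad y'=-(2-\epsilon)y+\mu+\xi+P,\label{ey}\\
\mu'&=-(3-2\epsilon-3b^2)\mu+3b^2\xi+\epsilon_my,\label{emu}\\
\xi'&=[2\epsilon-(1+2\beta)\lambda]\xi-s\epsilon_D\nu,\label{exi}\\
j'&=-(5-3\epsilon)j+\kappa P.\label{ej}
\end{align}
The cut-off has already fixed $\xi'$, so the DE energy equation is an algebraic relation for the pressure:
\begin{equation}\label{F}
P+j=F\equiv\epsilon_D(y+s\nu)-3b^2\mu-[3+3b^2-(1+2\beta)\lambda]\xi .
\end{equation}
Eliminating $j$ from Eq.~(\ref{ej}) gives
\begin{equation}\label{eP}
P'=-(5-3\epsilon+\kappa)P+F'+(5-3\epsilon)F .
\end{equation}
By Eqs.~(\ref{ey})--(\ref{exi}), $F'$ contains no $k$. In position space, Eq.~(\ref{eP}) is a diffusion equation with the positive diffusivity $1/(3H)$.

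Let $\zeta$ be the curvature perturbation in this gauge (called $\eta$ in Ref.~\cite{MB}), and let $\Phi$ be the Newtonian potential. For $k\ne0$ the Einstein constraints \cite{MB} read
\begin{equation}\label{con}
3\kappa\zeta=-(y+\mu+\xi),\qquad 3\kappa\zeta'=j,\qquad 3\kappa\Phi=-(\mu+\xi)-j/\kappa .
\end{equation}
The first two are compatible, because Eqs.~(\ref{ey})--(\ref{exi}) and (\ref{F}) imply
\begin{equation}\label{cons}
[a^2H^2(y+\mu+\xi)]'=-a^2H^2j .
\end{equation}
Differentiating Eq.~(\ref{con}) with $\kappa'=-2(1-\epsilon)\kappa$, we find two equations that contain no $k$:
\begin{equation}\label{metric}
\zeta''+(3-\epsilon)\zeta'=P/3,\qquad \Phi'+(1+\epsilon)\Phi=\zeta'+\epsilon\zeta .
\end{equation}
The second is the traceless spatial Einstein equation. Thus all the scalar Einstein equations hold.

For $X=(\xi,\mu,P,y,\nu)$ the system has the form $X'=(A-\kappa E)X$. The matrix $A(N)$ does not depend on $k$, and $E$ projects onto the pressure component. We use two standard facts about systems $X'=(A-\kappa E)X+S$.

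The first is the logarithmic norm estimate \cite{Soderlind}. For constant weights $w_i>0$, put $\|X\|=\max_i|X_i|/w_i$. Differentiating a component at which the maximum is attained, and dropping the non-positive $\kappa$ term, gives for the right derivative
\begin{equation}\label{lognorm}
\|X\|'\le\Big(\max_i m_i\Big)\|X\|+\|S\|,\qquad m_i=A_{ii}+\sum_{l\ne i}|A_{il}|\frac{w_l}{w_i}.
\end{equation}
We call $m_i$ the row sums. For a constant lower triangular matrix, rapidly increasing weights bring each $m_i$ as close to $A_{ii}$ as we wish, and $m_1=A_{11}$.

The second fact is positivity \cite{Smith}. If $S$, the initial data and the off-diagonal entries of $A$ are non-negative, then $X$ stays non-negative. Indeed, a positive scalar rescaling of $X$ makes the diagonal non-negative too, and then so is every Picard iterate.

From now on $M$ denotes constants that may depend on the background and on the initial time $N_1$, but never on $k$ or on the perturbation. On any finite interval of $N$, Eq.~(\ref{lognorm}) gives $\|X(N)\|\le M\|X(N_1)\|$. An adiabatic fluid with $v_s^2<0$ would instead be amplified by about $\exp(k\int|v_s|\,dt/a)$, which is unbounded in $k$. \emph{Hence neither model has a gradient instability, for any real $\Delta$ and any $0\le b^2<1$.} It remains to control the growth over long times.

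\subsection{Non-interacting case ($Q=0$)}

Let $b=0$ and $0<\Delta<2$, and let $L$ vanish at $a=0$, as an age should. We treat the background for both cut-offs. With $\lambda_*=3/2-s$ and $R=a^{\lambda_*}$, the Friedmann equation becomes
\begin{equation}\label{R}
\frac{dR}{dL}=\lambda_*\sqrt{\frac{\rho_{m0}+CL^{\Delta-2}R^{3/\lambda_*}}3},\qquad R(0)=0,\qquad
\lambda=\frac{\lambda_*R}{L\,dR/dL}.
\end{equation}
For $R\le1$ the right side of the differential equation has Lipschitz constant $O(L^{\Delta/2-1})$, which is integrable at $L=0$. So there is a unique solution, and $R=O(L)$. It follows that, as $L\to0$,
\begin{equation}\label{early}
\rho_Da^3=O(L^\Delta),\qquad\Omega_D=O(L^\Delta),\qquad\lambda=\lambda_*+O(L^\Delta).
\end{equation}
Now $(\ln\rho_Da^3)'=3-2\beta\lambda$ is positive at first. While it is positive, $R(L)$ is strictly convex, so $\lambda<\lambda_*$. This in turn keeps $3-2\beta\lambda$ above $3-2\beta\lambda_*>0$. Therefore at all times
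\begin{equation}\label{lam}
0<\lambda<\lambda_*,\qquad 0<\epsilon<3/2 .
\end{equation}
Differentiating $\rho_D+p_D=2H^2\epsilon_D$ gives $\epsilon_D'/\epsilon_D=2\epsilon-3-3v_s^2$. Comparison with Eq.~(\ref{bg}) yields
\[
3v_s^2=s-3-\tfrac32\Omega_m+(1+\beta+\beta\Omega_m)\lambda ,
\]
in agreement with Ref.~\cite{SVD}. By Eq.~(\ref{lam}),
\begin{equation}\label{vs}
v_s^2<-\frac\Delta4(1+\Omega_m)\quad\text{(BADE)},\qquad
v_s^2<-\frac{4+\Delta}{12}(1+\Omega_m)\quad\text{(NBADE)}.
\end{equation}

We now set $s=0$. Then $\delta T$ is constant in time. In this subsection we take $\delta T=0$, which means that the big bang is simultaneous for the matter observers. General $\delta T$ is covered in Sec.~2.2. We have $\xi=0$ and $\mu=\epsilon_m\delta_m$. Put $x=P/\epsilon_D=3\delta p_D/(\rho_D+p_D)$. Then $j=\epsilon_D(y-x)$, and Eq.~(\ref{ej}) becomes
\begin{equation}\label{yx}
(y-x)'=-(2-\epsilon-3v_s^2)(y-x)+\kappa x .
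\end{equation}
The system reduces to
\begin{equation}\label{sys1}
\begin{aligned}
\delta_m'&=y,\\
y'&=\epsilon_m\delta_m-(2-\epsilon)y+\epsilon_Dx,\\
x'&=\epsilon_m\delta_m-3v_s^2\,y-(2-\epsilon-\epsilon_D-3v_s^2+\kappa)x .
\end{aligned}
\end{equation}
Because $v_s^2$ is negative, all off-diagonal entries are non-negative. With unit weights $v_s^2$ then cancels from the row sums, which are $1$, $2\epsilon-2$ and $2\epsilon-2$. None exceeds $1$, by Eq.~(\ref{lam}). So for every $k$ and every solution,
\begin{equation}\label{max1}
a^{-1}\max\{|\delta_m|,\,|y|,\,|x|\}\quad\text{is non-increasing.}
\end{equation}
\emph{No mode grows faster than ordinary gravitational clustering in an Einstein--de Sitter universe.}

We next construct the growing mode, which shows that this rate is attained. Let $U=(\delta_m,y,x)/a$ and $\mathbf 1=(1,1,1)$, and take the solution with $U(N_0)=\mathbf1$. Applying Eq.~(\ref{lognorm}) to $U-\mathbf1$ gives
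\[
\|U(N)-\mathbf1\|\le I(N)\equiv\int_{-\infty}^N(3-2\epsilon+\kappa)\,dN .
\]
The integral converges, since $3-2\epsilon=O(a^{3\Delta/2})$ and $\kappa=O(a)$ at early times. By Eq.~(\ref{max1}), the solutions started at $N_0<\bar N_0$ differ by at most $I(\bar N_0)$ after $\bar N_0$. They therefore converge as $N_0\to-\infty$. The limit satisfies $U\to\mathbf1$ at the big bang, and by Eq.~(\ref{max1}) it is the only solution that does. We denote its density contrast by $D_k$.

Positivity gives $\delta_m,y,x\ge0$ for the approximating solutions, and Eq.~(\ref{yx}) then gives $y\ge x$. Also $\delta_m\ge y$, because
\[
(\delta_m-y)'=-\epsilon_m(\delta_m-y)+(3-2\epsilon)y+\epsilon_D(y-x).
\]
These inequalities pass to the limit. There $x$ is positive at early times, and Eq.~(\ref{sys1}) keeps it so. Thus
\begin{equation}\label{cone}
0<x\le D_k'\le D_k\le a .
\end{equation}
In particular $\delta p_D\neq0$ while $\delta\rho_D=0$. The relation $\delta p_D=v_s^2\delta\rho_D$ behind the sound speed test fails for this mode at every time and on every scale.

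For $k_1<k_2$, the difference of the two solutions obeys the $k_1$ system with the source $(\kappa_2-\kappa_1)x_{k_2}\ge0$ in the last row. So $D_{k_1}\ge D_{k_2}$. Let $D_\infty$ be the growing mode of the first two rows with $x=0$, constructed in the same way. It is the usual growth factor for smooth DE. Treating $\epsilon_Dx$ as a source, positivity and Eq.~(\ref{lognorm}) give
\[
0\le D_k-D_\infty\le a\int_{-\infty}^N\epsilon_D\,\frac xa\,dN .
\]
On finite intervals $x'\le-\kappa x+M$, so $x\to0$ pointwise as $k\to\infty$. Since $x\le a$, dominated convergence shows that $D_k\to D_\infty$.

In the opposite limit $k=0$ we have $x=y$ and $j=0$. Eq.~(\ref{cons}) then integrates to $D_0'+\frac32\Omega_mD_0=\frac52\Omega_ma$. Altogether, for $k_1<k_2$ and at all times,
\begin{equation}\label{sandwich}
D_\infty\le D_{k_2}\le D_{k_1}\le D_0\le\frac52\int_0^\infty\Omega_m\,da<\infty .
\end{equation}
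The integral is finite because $\epsilon\to0$ at late times (Sec.~2.2), so that $\Omega_m=a^{-3+o(1)}$.

Finally we consider the metric. By Eqs.~(\ref{con}) and (\ref{cone}), $\zeta<0$, $\zeta'\ge0$ and $\Phi<0$. The primordial value of $\zeta$ is $\zeta_{\rm in}=-5\rho_{m0}/(6k^2)$. The second of Eqs.~(\ref{metric}) can be written as $[a(\zeta-\Phi)/H]'=a\zeta/H$. The bracket vanishes at the big bang, since $\zeta-\Phi=(j/\kappa-y)/(3\kappa)=O(1/a)$. Hence $\zeta-\Phi<0$, and
\begin{equation}\label{pot}
0<\frac{\Phi}{\zeta_{\rm in}}<\frac{\zeta}{\zeta_{\rm in}}\le1 .
\end{equation}
\emph{Shorter waves never grow more than longer ones, all growth saturates, and the potentials never exceed the primordial curvature perturbation.}

\subsection{Interacting case ($Q\ne0$)}

We now allow any $0\le b^2<1$, any $\Delta>0$ and arbitrary perturbations. The background may be any solution with $L>0$ and $\rho_m>0$ at $N_1$. For either cut-off, the ratio $r=\rho_m/\rho_D$ obeys
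\begin{equation}\label{r}
r'=3b^2-[3(1-b^2)-2\beta\lambda]\,r,\qquad \lambda=\sqrt{3\Omega_D/C}\;a^{-s}L^{-\Delta/2}.
\end{equation}
Thus $r$ stays positive, $\lambda$ stays bounded, and the solution exists for all $N\ge N_1$.

For BADE, $T\to\infty$. Otherwise $\rho_D$ would be bounded, and so would $\rho_m$, since $\rho_m'=-3(1-b^2)\rho_m+3b^2\rho_D$. Then $T'=1/H$ would be bounded away from zero, a contradiction. It follows that $\lambda\to0$ and $r\to b^2/(1-b^2)$. By Eq.~(\ref{bg}), $\epsilon_m$, $\epsilon_D$, $\lambda'$ and $\epsilon_D'$ all tend to zero. Up to $k$-independent coefficients that tend to zero, the perturbation equations become
\begin{equation}\label{tri}
\begin{aligned}
\xi'&=0,\\
\mu'&=3b^2\xi-3(1-b^2)\mu,\\
P'&=-(15+15b^2+9b^4)\xi-3b^2(2+3b^2)\mu-(5+\kappa)P,\\
y'&=\xi+\mu+P-2y .
\end{aligned}
\end{equation}
This system is lower triangular.

For $s=0$ the variable $\nu$ decouples, and we know exactly that $\xi=\frac32\Omega_D\delta_D$ with $\delta_D=-2\beta\,\delta T/T$. We treat $\xi$ as a source for $Y=(\mu,P,y)$. Fix $0<\gamma<\min\{2,3-3b^2\}$, and choose weights for which the row sums of the limiting $Y$ block are below $-\gamma$. The exact row sums are then below $-\gamma$ after some $k$-independent time, and from then on $\|Y\|'\le-\gamma\|Y\|+M|\delta_D|$. Since $T'/T\to0$, the function $Ta^{-\gamma/2}$ eventually decreases. The convolution of $e^{-\gamma N}$ with $1/T$ is therefore $O(1/T)$. For all $N\ge N_1$ and all $k$ we obtain
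\begin{equation}\label{decay}
|\mu|+|P|+|y|\le M\left(a^{-\gamma}\|Y(N_1)\|+|\delta_D|\right),\qquad \delta_D\propto 1/T .
\end{equation}

So the perturbations of the total density, pressure and expansion rate all decay relative to the background. If $b\ne0$, then $\delta_m=2\mu/(3\Omega_m)$ decays too.

Suppose further that $\Delta\le2$ or $\delta T=0$. Then the right side of Eq.~(\ref{decay}) is integrable in $N$. Indeed, either $\delta_D=0$, or $\Delta<2$ and $\int dN/T=\int H\,dT/T$ converges because $H=O(T^{\Delta/2-1})$. Hence $\nu$ converges, and so does $\delta_m$ when $b=0$. By Eq.~(\ref{metric}), $\zeta'$ is integrable and tends to zero, so $\zeta$ converges and $\Phi\to0$. All these quantities are bounded by $M$ times the initial size of $(X,\zeta,\zeta',\Phi)$. \emph{BADE is therefore linearly stable to the future, uniformly in $k$, for all $0<\Delta\le2$ and $0\le b^2<1$. The same holds for $\Delta>2$ when $\delta T=0$.}

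The method also covers Cai's original model, which has $\Delta=b=0$ and $C=3n^2$ with $n>1$. There Eq.~(\ref{r}) gives $r\to0$ and $\lambda,\epsilon,\epsilon_D\to1/n$. The limiting $Y$ block is
\[
\mu'=-\Big(3-\frac2n\Big)\mu,\quad
P'=\frac\mu n-\Big(5-\frac4n+\kappa\Big)P+\Big(3-\frac2n\Big)\frac yn,\quad
y'=\mu+P-\Big(2-\frac1n\Big)y .
\]
With weights $(w,1/n,1)$, no row sum exceeds $w-2+2/n$, which is negative for small $w$. The source is of order $1/T=a^{-1/n+o(1)}$. So $Y$ decays exponentially in $N$, and $\delta_m$, $\zeta$ and $\Phi$ are again bounded uniformly in $k$.

\section{New Barrow agegraphic dark energy (NBADE) and its perturbations}

We now take $L=\eta$ and $s=1$. An overdense region expands less, so its conformal clock runs faster. The DE density therefore responds to the past history of the matter perturbation.

\subsection{Non-interacting case}

Let $b=0$ and $0\le\Delta<2$, with $\eta=0$ at $a=0$. For $\Delta=0$ we take the initially matter-dominated solution of Ref.~\cite{WeiCai}. It has $R=O(\eta)$ and $\rho_Da^3=O(\eta^4)$, so the convexity argument of Sec.~2.1 applies to it as well. In every case $\lambda<1/2$, and $v_s^2<-1/3$ by Eq.~(\ref{vs}).

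This excludes the exceptional range with $v_s^2\ge0$ reported in Ref.~\cite{SVD}. The values used there are $H_0=67$, $\Omega_{D0}=0.7$ and $C=10$. For $\Delta=0.3$, $0.35$ and $0.4$ they give $H_0\eta_0\simeq1.19$, $1.06$ and $0.93$. A conformal age requires $H_0\eta_0>2$, so on those solutions $\eta$ is not measured from the big bang. They are nevertheless covered by Sec.~3.2.

We normalise the local scale factor by $\rho_m\tilde a^3=\rho_{m0}$, so that $\nu=\delta_m$. Define
\[
g=9\,\frac{\delta\eta}{\eta},\qquad x=\frac{P}{2\beta\Omega_D}=\frac{9\,\delta p_D}{4\beta\rho_D},\qquad
\alpha=\frac{1+2\beta}3\le1 .
\]
Then $\xi=-\beta\Omega_Dg/3$ and $F=\beta\Omega_DG$, where $G=\lambda(\delta_m+y)+(1-\alpha\lambda)g$. Eq.~(\ref{eP}) becomes
\[
2x'=G'+(5-\epsilon-2\beta\lambda)(G-2x)-2\kappa x .
\]
Evaluating $G'$ with Eq.~(\ref{bg}), we arrive at
\begin{equation}\label{sys2}
\begin{aligned}
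\delta_m'&=y,\qquad g'=\lambda(3\delta_m-g),\\
y'&=\epsilon_m\delta_m-(2-\epsilon)y-\tfrac13\beta\Omega_Dg+2\beta\Omega_Dx,\\
x'&=\tfrac12(c_1\delta_m+c_2y+c_3g)-(5-\epsilon-\epsilon_D-2\beta\lambda+\kappa)x,
\end{aligned}
\end{equation}
with
\begin{gather*}
c_1=\lambda(7+\epsilon_m-6\alpha\lambda),\qquad c_2=\lambda(3+\epsilon-3\alpha\lambda),\\
c_3=5-\epsilon-\tfrac13\epsilon_D-7\alpha\lambda+\alpha(1+3\alpha)\lambda^2 .
\end{gather*}
We have $\alpha\lambda<1/2$ and $\epsilon_D<\Omega_D/2$, and hence $\epsilon+\epsilon_D/3<3/2$. So all three $c_i$ are positive. With unit weights the row sums are $m_\delta=1$, $m_g=2\lambda<1$ and
\begin{align*}
m_y&=1-3\Omega_D+\beta\Omega_D\left(\lambda+\tfrac73\right)\le1-\tfrac16\Omega_D,\\
2m_x&=-5+(8-\alpha)\lambda-\alpha(8-3\alpha)\lambda^2+\lambda(\epsilon+\epsilon_m)+\epsilon+\tfrac53\epsilon_D\\
&\le-1+2\epsilon_m+\tfrac{19}6\epsilon_D\le-1+3\Omega_m+\tfrac{19}{12}\Omega_D\le2 .
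\end{align*}
Eq.~(\ref{lognorm}) now shows that, for every $k$ and every solution,
\begin{equation}\label{max2}
a^{-1}\max\{|\delta_m|,\,|y|,\,|g|,\,|x|\}\quad\text{is non-increasing.}
\end{equation}
\emph{Again no mode grows faster than $a$, although $v_s^2<-1/3$ at all times.} The power of $a$ cannot be lowered, since as $a\to0$ the equations for $\delta_m$ and $y$ become those of the Einstein--de Sitter universe.

The clustering of DE is now a prediction. In the matter era the growing mode has $g=\delta_m\propto a$, so $\delta_D=-(2-\Delta)\delta_m/9$. For $k\to\infty$ we have $x\to0$, and the growth rate $f=y/\delta_m$ obeys
\[
f'+f^2+(2-\epsilon)f=\tfrac32\Omega_m-\tfrac13\beta\Omega_D\,g/\delta_m .
\]
To first order in $\Omega_D$, $\Omega_D'=(3-\beta)\Omega_D$ and $2\epsilon=3-(3-\beta)\Omega_D$. Writing $f=\Omega_m^{\gamma_g}$, we find the early-time growth index $\gamma_g=(34+\Delta)/(54+6\Delta)$. For $\Delta=0$ this is $17/27$, whereas the sound speeds assigned in Ref.~\cite{Malekjani} give $5/9$ and about $1/2$.

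\subsection{Interacting case}

We allow any $0\le b^2<1$, any background with $\eta>0$ and $\rho_m>0$ at $N_1$, and arbitrary perturbations, including any normalisation of $\tilde a$. For $\Delta\ge0$, Eq.~(\ref{r}) gives $\lambda=O(1/a)$.

The same is true for $\Delta<0$ if $|\Delta|\lambda<2\sqrt{\Omega_D}$ at $N_1$. In that case integrating $(\eta^{\Delta/2})'=\frac\Delta2\sqrt{3\Omega_D/C}\,a^{-1}$ with $\Omega_D\le1$ shows that $\eta^{\Delta/2}$ stays away from zero. The interacting examples of Ref.~\cite{SVD} have $\Delta=-5$ and $\lambda\simeq0.04$ today, so they meet this condition.

In both cases $\eta$ tends to a finite limit. Fix $0<\gamma<\min\{1,3-3b^2\}$. Eq.~(\ref{r}) gives $r-b^2/(1-b^2)=O(a^{-\gamma})$. So $H$ tends to a positive constant, and $\epsilon_m$, $\epsilon_D$, $\lambda$, $\lambda'$ and $\epsilon_D'$ are all $O(a^{-\gamma})$. The equations for $(\xi,\mu,P,y)$ are therefore Eqs.~(\ref{tri}) up to coefficients $O(a^{-\gamma})$, and $\nu$ enters them only through such coefficients.

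Put $Z=(\xi,\mu,P,y,a^{-\gamma/2}\nu)$. Apart from the $\kappa$ term, its matrix is a constant lower triangular matrix plus $O(a^{-\gamma/2})$. The diagonal of the constant part is
\[
(0,\ -3+3b^2,\ -5,\ -2,\ -\gamma/2).
\]
Choose weights that make all its row sums non-positive. Then $\|Z\|'\le Ma^{-\gamma/2}\|Z\|$, and the coefficient is integrable in $N$. For all $N\ge N_1$ and all $k$ it follows that
\begin{equation}\label{bound}
|\xi|+|\mu|+|P|+|y|\le M\|X(N_1)\|,\qquad |\nu|\le M(1+N-N_1)\|X(N_1)\| .
\end{equation}
By Eq.~(\ref{metric}), $\zeta'$ is bounded, so $\epsilon\zeta\to0$ and $\Phi$ is bounded. These bounds are also uniform in $k$, in terms of the initial size of $(X,\zeta,\zeta',\Phi)$.

Since $\xi'=O(a^{-\gamma/2})$, the contrast $\delta_D$ has a limit $\delta_*$, and $\xi\to\frac32(1-b^2)\delta_*$. At fixed $k$ we have $\kappa\to0$. Solving Eqs.~(\ref{tri}) row by row gives $(\mu,P,y)\to\frac32(b^2,-3,-1)\,\delta_*$. Together with Eq.~(\ref{metric}), this yields
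\begin{equation}\label{limits}
\frac{\delta\rho}{\rho}\to\delta_*,\qquad\frac{\delta p_D}{\rho}\to-\delta_*,\qquad
\frac{\delta\theta}{\theta}\to\frac{\delta_*}2,\qquad \Phi\to-\frac{\delta_*}2,\qquad
\frac{\zeta}{\ln a}\to-\frac{\delta_*}2 .
\end{equation}
For $b\ne0$ we have $\delta_m\to\delta_*$, and for $b=0$ we have $\delta_m/\ln a\to-\frac32\delta_*$.

The limit $\delta_*$ is generically non-zero. The solution with $Z=(1,0,0,0,0)$ at a late time $N_2$ has $\xi\to1+O(e^{-\gamma N_2/2})$. So for each $k$, $\delta_*$ vanishes only on a hyperplane of initial data.

\emph{Thus in NBADE the relative perturbations of the total density, pressure and expansion rate, and the Newtonian potential, stay bounded uniformly in $k$. The only growth is a drift proportional to $\ln a$, and generically it does occur.} Eq.~(\ref{limits}) explains its origin. The conformal clock stops at a slightly different reading in each region, which leaves each region with its own de Sitter expansion rate. The drift is the accumulated difference in the number of e-folds.

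\section{Discussion}

We have carried out the non-local stability analysis left open in Ref.~\cite{SVD}, and it reverses the conclusion drawn from $v_s^2$. The cut-off fixes the DE density, energy conservation then fixes the pressure, and momentum conservation makes that pressure diffuse. The wavenumber enters only as a damping term. In the whole range $0<\Delta\le1$ of Barrow deformations, with or without interaction, BADE is linearly stable and NBADE is stable up to a logarithmic drift. For non-interacting BADE, the negative sign of $v_s^2$ is the very property that gives the sharp bounds of Sec.~2.1. The results carry over to Tsallis agegraphic DE, $\rho_D\propto L^{2\delta-4}$, by setting $\Delta=2\delta-2$.

The results rest on assumptions (i)--(iii). A homogeneous model does not determine its inhomogeneous extension uniquely, and a different local definition of $\eta$ or $Q$ would need its own analysis. As in Ref.~\cite{SVD}, radiation is omitted. For the interacting models our bounds start at an arbitrary finite time and do not extend back to $a=0$. Where the parameters fall outside the stated ranges, as for BADE with $\Delta<0$, we have proved only the absence of a gradient instability.

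Finally, the analysis is classical and linear. Diffusion spreads disturbances instantaneously in the matter frame, so the model should be read as an effective description. The diffusivity $1/(3H)$ is positive only during expansion, so collapsing regions require a separate non-linear treatment. On the observational side, Eqs.~(\ref{sys1}) and (\ref{sys2}) contain no parameter beyond those of the background, and can be compared directly with growth data.

\end{document}
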